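\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\Com}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\enp}{\hfill $\Box$\medskip}

\begin{document}

\title{Full rank of differences preserved in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the surjective maps on $m\times n$ matrices, $m\ge n\ge 2$, over
an arbitrary field that send pairs with a full rank difference to pairs with a
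full rank difference. They are the standard ones. We also show that the
corresponding statement for Hilbert space operators is false, even for
bijections.
\end{abstract}

\section{Introduction}

The classical theorems on linear invertibility preservers need the preserving
property in one direction only. This is true of the theorem of Marcus and
Purves \cite{MaP} on matrix algebras, and of Sourour's theorem \cite{Sou} on
linear bijections of the algebra of bounded operators on a Banach space. It is
also true of the theorem of Kowalski and S\l odkowski \cite{KoS}, in which the
linearity of a functional is replaced by a condition on differences.

Havlicek and \v Semrl \cite{HaS} brought such a condition to matrices. Let
$M_{m,n}$, $m\ge n\ge 2$, denote the space of $m\times n$ matrices over a field
$\FF$, and put $M_n=M_{n,n}$. Call $A$ and $B$ \emph{distant} if
$\rank(A-B)=n$, and \emph{adjacent} if $\rank(A-B)=1$. A map on $M_{m,n}$ is
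\emph{standard} if it has the form
$$
A\mapsto TA_\sigma S+R \qquad\mbox{or, when $m=n$,}\qquad
A\mapsto TA_\sigma^{t}S+R .
$$
Here $T$ and $S$ are invertible, $R\in M_{m,n}$, and $A_\sigma$ arises from $A$
by applying an automorphism $\sigma$ of $\FF$ to each entry. By
\cite[Theorem 1.1]{HaS}, if $|\FF|\ge 3$, then every bijection of $M_{m,n}$
that preserves distant pairs in both directions is standard. Theorem 1.2 of the
same paper is an analogue for the algebra $B(H)$ of bounded operators on an
infinite-dimensional complex Hilbert space.

Huang and Havlicek \cite{HuH} replaced bijectivity by surjectivity and allowed
division rings with at least three elements, but they too require both
directions. For adjacency, one direction is known to suffice for bijections, by
a theorem of Huang and Wan \cite{HuW}; see \cite{Sem} for non-bijective maps.
Dolinar, Hou, Kuzma and Qi \cite{DHKQ} classified the maps on complex square
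matrices that do not increase the spectrum of differences. Related nonlinear
determinant and invertibility conditions on square matrices were studied by
Costara \cite{Co1,Co2}.

We ask whether the theorems of Havlicek and \v Semrl hold, like their linear
models, with one direction only. For matrices the answer is yes, in all sizes
and over all fields.

\begin{theorem}\label{fin}
Let $\FF$ be any field and let $m\ge n\ge 2$. Suppose that
$\phi:M_{m,n}\to M_{m,n}$ is surjective and that $\phi(A)-\phi(B)$ has rank $n$
whenever $A-B$ has rank $n$. Then $\phi$ is standard.
\end{theorem}

Thus injectivity, the converse implication and the restriction on the field can
all be dropped from \cite[Theorem 1.1]{HaS} at once. Passing to the inverse, we
see also that a bijection sending non-distant pairs to non-distant pairs is
standard. For $n=2$ this last statement is the theorem of Huang and Wan.

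Standard maps satisfy the hypotheses of Theorem \ref{fin}, and the remaining
hypotheses are needed. If $n=1$, every bijection preserves distant pairs. If
$\FF$ is infinite and $\rank Y=n$, so does every injection of $M_{m,n}$ into
the line $\FF Y$. Finite dimension is needed as well, in contrast with
Sourour's theorem.

\begin{theorem}\label{infin}
Let $H$ be a separable infinite-dimensional complex Hilbert space. There is a
bijection $\phi:B(H)\to B(H)$ such that $\phi(A)-\phi(B)$ is invertible
whenever $A-B$ is invertible, while the converse implication fails. In
particular, $\phi$ has none of the forms listed in
{\rm\cite[Theorem 1.2]{HaS}}.
\end{theorem}

The proof in \cite{HaS} expresses adjacency in terms of distant pairs by a
formula that is preserved only if both directions are available. We start
instead from the fact that an $n\times n$ matrix has at most $n$ eigenvalues.
For square matrices this forces $\phi$ to send lines with an invertible
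direction into lines. For rectangular matrices we use the Grassmannian picture,
as in \cite{HaS}, and identify a matrix with its graph. We show that matrices
whose images have a common vector have a common vector themselves. This is easy
for $m\ge 2n-1$. Most of the work concerns the range $n<m<2n-1$.

Besides \cite[Theorem 1.1]{HaS} and some textbook algebraic geometry, we use
the following results.
\begin{itemize}
\item[(A)] A bijection of $M_{m,n}$, $m\ge n\ge2$, that sends adjacent pairs to
adjacent pairs is standard. This combines \cite{HuW} with Hua's fundamental
theorem of geometry of matrices \cite{Wan}, and it holds over every field.
\item[(B)] A linear bijection of $M_n$ that sends singular matrices to singular
matrices has the form $A\mapsto TAS$ or $A\mapsto TA^tS$ \cite{Die}.
\item[(C)] If $|\FF|\ge3$ and $2\le d<\infty$, then a bijection of $\FF^d$ that
maps every affine line onto an affine line is a semilinear bijection followed
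by a translation \cite[Section 2.6]{Ber}.
\end{itemize}

Sections 2 and 3 prove Theorem \ref{fin} for infinite fields, and Section 4
proves it for finite ones. Section 5, which does not depend on the others,
contains the proof of Theorem \ref{infin}.

\section{The square case}

In this section and the next, $\FF$ is infinite and $\phi$ satisfies the
hypotheses of Theorem \ref{fin}. The three lemmas of this section are proved
for all $m\ge n$, because they are needed again later. Topological terms refer
to the Zariski topology. We often use that an affine space over $\FF$ is
irreducible, and in particular is not a finite union of proper affine
subspaces.

Put $V=\FF^n\oplus\FF^m$ and let $G(A)=\{(x,Ax):x\in\FF^n\}$ be the graph of
$A\in M_{m,n}$. Two matrices are distant exactly when their graphs meet
trivially. We call vectors of $V$ \emph{free} if their first components are
linearly independent. Any $n$ free vectors span the graph of a unique matrix.
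The \emph{star} of a free vector $p$ is the affine subspace
$\St(p)=\{A:p\in G(A)\}$. A \emph{clique} is a set of matrices no two of which
are distant. For each free vector $v$ the set
$$
K_v=\phi^{-1}(\St(v))=\{A: v\in G(\phi(A))\}
$$
is a non-empty clique, by our hypotheses.

A line $\{A+\alpha Y:\alpha\in\FF\}$ is \emph{regular} if $\rank Y=n$. Its
points are pairwise distant, so $\phi$ is injective on it. A \emph{section of
height} $h\ge n$ is a set $A+\Hom(\FF^n,W)$, where $W\subset\FF^m$ is a
subspace of dimension $h$. It is a copy of $M_{h,n}$. A section of height $n$
is a \emph{block}. Two distant matrices $A,B$ lie in exactly one block, namely
$A+(B-A)M_n$. It consists of the matrices whose graphs lie in the
$2n$-dimensional space $G(A)\oplus G(B)$. A non-empty intersection of a star
with a block has dimension $n^2-n$.

\begin{lemma}\label{eig}
Let $\rank Y=n$, let $\alpha_1,\ldots,\alpha_n$ be distinct scalars, and let
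$u_i\in G(\phi(A+\alpha_iY))$, $1\le i\le r$, be free vectors, where $r\le n$.
Then there is $D\in M_n$ with eigenvalues $\alpha_1,\ldots,\alpha_n$ such that
$G(\phi(A+YD))$ contains $u_1,\ldots,u_r$. The matrix $A+YD$ is distant from
$A+\alpha Y$ for all $\alpha\notin\{\alpha_1,\ldots,\alpha_n\}$.
\end{lemma}

{\bf Proof.} Every graph projects onto $\FF^n$, so we can add vectors
$u_i\in G(\phi(A+\alpha_iY))$, $r<i\le n$, and keep the system free. By
surjectivity there is $X$ with $G(\phi(X))=\lin(u_1,\ldots,u_n)$. Since
$\phi(X)$ is not distant from $\phi(A+\alpha_iY)$, the matrix $X$ is not
distant from $A+\alpha_iY$. Hence $(X-A)x_i=\alpha_iYx_i$ for some $x_i\ne0$.
Let $P$ be a left inverse of $Y$ and put $D=P(X-A)$. Then $Dx_i=\alpha_ix_i$,
so the $x_i$ form a basis, and $X-A=YD$ on this basis. Finally,
$X-(A+\alpha Y)=Y(D-\alpha I)$. \enp

\begin{lemma}\label{col}
Let $A_1,A_2,A_3$ be distinct points of a regular line and put
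$Y_i=\phi(A_i)$. If $Y_3$ lies in the block through $Y_1$ and $Y_2$, then
$Y_1,Y_2,Y_3$ are collinear.
\end{lemma}

{\bf Proof.} Write $Y_3=Y_1+(Y_2-Y_1)C$ with $C\in M_n$. If $C$ is not scalar,
choose $x$ such that $x$ and $Cx$ are linearly independent. The vectors
$$
u_1=(x-Cx,\,Y_1(x-Cx))\in G(Y_1),\qquad u_2=(Cx,\,Y_2Cx)\in G(Y_2)
$$
are free, and $u_1+u_2=(x,Y_3x)$. Apply Lemma \ref{eig} to $A_1$, $A_2$ and
$n-2$ further points of the line, all different from $A_3$. We obtain a matrix
$X$ distant from $A_3$ with $u_1+u_2\in G(\phi(X))\cap G(\phi(A_3))$. This
contradicts the hypothesis on $\phi$. \enp

\begin{lemma}\label{dim}
Let $\cC$ be a block, and suppose that $f=\phi|_{\cC}$ maps every regular line
of $\cC$ into a line. Fix a regular line $\ell\subset\cC$ and let $\cC'$ be the
block containing $f(\ell)$. Call a non-empty affine subspace $\cW\subset\cC'$
\emph{spanned} if it is the affine hull of $\cW\cap f(\cC)$. Then:
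\begin{enumerate}
\item $\cC'$ is spanned, and so is $\St(u)\cap\cC'$ whenever $A\in\ell$ and
$0\ne u\in G(\phi(A))$.
\item $f(\cC)\subset\cC'$.
\item If $\cW$ is spanned and has codimension at least two in $\cC'$, then
$f^{-1}(\cW)$ is an affine subspace of the same dimension as $\cW$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Write $\ell=\{A_0+\alpha Y\}$ and
$f(A_0+\alpha Y)=Y_0+\beta(\alpha)Y'$, where $\beta$ is injective and
$\rank Y'=n$. Let $\mathcal D$ be the set of matrices in $M_n$ with $n$
distinct eigenvalues, all lying in $\beta(\FF)$. If $D\in\mathcal D$, then the
eigenvectors of $D$ give $n$ free vectors of $G(Y_0+Y'D)$, one in each of $n$
graphs $G(\phi(A_0+\alpha_iY))$. So $Y_0+Y'D\in f(\cC)$ by Lemma \ref{eig}.
Since $\beta(\FF)$ is infinite, $\mathcal D$ is dense in $M_n$. Likewise, for
fixed $x\ne0$ and $\alpha$, the members of $\mathcal D$ are dense in
$\{D:Dx=\beta(\alpha)x\}$, as one sees by writing these matrices in block
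triangular form. This proves the first assertion.

Next we show, for any affine subspace $\cW$, that
\begin{equation}\label{aff}
\mbox{if $f^{-1}(\cW)$ contains a regular line, then it is an affine subspace.}
\end{equation}
Observe that $f^{-1}(\cW)$ contains every regular line that meets it twice. Let
$\mathcal A_0$ be a maximal affine subspace of $f^{-1}(\cW)$ containing the
given line. Suppose that $A\in f^{-1}(\cW)\setminus\mathcal A_0$, and let
$\mathcal A_1$ be the affine hull of $\mathcal A_0$ and $A$. Every point of
$\cC$ is distant from all but at most $n$ points of the given line. Hence the
regular lines joining $A$ to points of $\mathcal A_0$ cover a non-empty open
subset $\Omega$ of $\mathcal A_1$, and $\Omega\subset f^{-1}(\cW)$. For the
same reason, and by irreducibility, every $X\in\mathcal A_1$ is distant from
some $X'\in\Omega$. The line $XX'$ meets $\Omega$ in infinitely many points, so
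$X\in f^{-1}(\cW)$. This contradicts maximality and proves (\ref{aff}).

Now take a flag of spanned subspaces of dimensions $1,\ldots,n^2$, starting
with the line containing $f(\ell)$ and ending with $\cC'$. Their preimages are
affine subspaces by (\ref{aff}). They increase strictly, and the first one
contains $\ell$. So the last one is $\cC$, which is the second assertion.

Let $\cW$ be as in the third assertion. Suppose that $f^{-1}(\cW)$ contains no
regular line, and choose $A\in f^{-1}(\cW)$. For a regular line $k\subset\cC$
through $A$, let $\cW_k$ be the affine hull of $\cW\cup f(k)$. It is spanned
and has dimension $\dim\cW+1<n^2$. By (\ref{aff}), $f^{-1}(\cW_k)$ is a proper
affine subspace of $\cC$, so some regular line $k'$ through $A$ does not lie in
it. Then $\cW=\cW_k\cap\cW_{k'}$, and $f^{-1}(\cW)$ is an intersection of two
affine subspaces. Together with (\ref{aff}), this shows that every spanned
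subspace of codimension at least two has an affine preimage.

Finally, take a flag of spanned subspaces of dimensions $0,\ldots,n^2$ that
includes $\cW$, and also includes $\cW_k$ if $f^{-1}(\cW)$ contains no regular
line. The preimages are $n^2+1$ strictly increasing non-empty affine subspaces
of $\cC$. Their dimensions must be $0,\ldots,n^2$. \enp

We can now prove Theorem \ref{fin} for $m=n$ and infinite $\FF$. The whole
space $M_n$ is a block, so by Lemma \ref{col} the map $\phi$ sends regular
lines into lines. As $\phi$ is surjective, every affine subspace is spanned.
Since $n^2\ge4$, Lemma \ref{dim} shows that preimages of points are points and
preimages of lines are lines. So $\phi$ is bijective, and (C) gives
$\phi^{-1}(A)=L(A_\sigma)+R$ with a linear bijection $L$. Because $\phi^{-1}$
sends non-distant pairs to non-distant pairs, $L$ sends singular matrices to
singular matrices. By (B), $\phi^{-1}$ is standard, and hence so is $\phi$.
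\enp

\section{The rectangular case}

From now on $m>n$. A subset $K$ of a section $\cS=A_0+\Hom(\FF^n,W)$ will be
called \emph{thick in} $\cS$ if it has the following property. For every
$A\in K$ and every injective $Y:\FF^n\to W$ there is $D\in M_n$, having $0$ as
an algebraically simple eigenvalue, such that $A+YD\in K$. Unions of thick sets
are thick. Lemma \ref{eig}, with $r=1$ and $\alpha_1=0$, shows that
$K_v\cap\cS$ is thick in $\cS$ for every free vector $v$ and every section
$\cS$.

The next lemma does not involve $\phi$. The second half of its proof is a
nonlinear version of the first-order argument that Flanders \cite{Fla} used for
linear spaces of matrices of bounded rank.

\begin{lemma}\label{cov}
A thick clique in a section of height $h>n$ is contained in a finite union of
stars.
\end{lemma}

{\bf Proof.} We may assume that the section is $M_{h,n}$. Let $K$ be the
clique. It has finitely many irreducible components. From each component whose
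graphs intersect in a one-dimensional space, choose a vector spanning that
space. We show that the graph of any $A\in K$ contains one of these vectors.
After a translation, $A=0$.

Consider the pairs $(\theta,Z)$, where $\theta$ is a row vector of length $h$,
$Z\in K$, $\rank Z=n-1$ and $\theta Z=0$. Since $h>n$ and $K$ is thick, every
$\theta$ occurs in such a pair. So the set of these pairs has an irreducible
component $\Gamma$ whose projection to the $\theta$-space is dense. Its closure
$\overline\Gamma$ over the algebraic closure of $\FF$ is irreducible. By the
theorem on the dimension of fibres \cite[Chapter I, \S6]{Sha}, there is
$(\theta_0,Z_0)\in\Gamma$ such that all components of the fibre of
$\overline\Gamma$ over $\theta_0$ have dimension $\dim\overline\Gamma-h$. Let
$x$ span $\ker Z_0$.

Call $Z'\in K$ a \emph{partner} if $\theta_0Z'=0$ and $\rank(Z'-Z_0)=n-1$. The
zero matrix is a partner. Given a partner $Z'$, choose $n-1$ independent rows
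of $Z'-Z_0$, and let $k(Z)$ be the vector of signed maximal minors of the same
rows of $Z'-Z$. It depends polynomially on $Z$, and $k(Z_0)$ spans
$\ker(Z'-Z_0)$. Since $K$ is a clique, $(Z'-Z)k(Z)=0$ for all $Z\in K$.

We first claim that
\begin{equation}\label{ker}
\ker(Z'-Z_0)=\FF x\quad\mbox{for every partner }Z'.
\end{equation}
Put $y(Z)=Zk(Z)$, so that $y(Z)=Z'k(Z)$ on $K$. On $\Gamma$ we have
$\theta y(Z)=0$ and $\theta_0y(Z)=0$. Hence $(\theta-\theta_0)y(Z)=0$ on
$\overline\Gamma$. Suppose that some coordinate of $y(Z_0)$ is nonzero. Then,
near $(\theta_0,Z_0)$, the corresponding coordinate of $\theta-\theta_0$
vanishes wherever the other $h-1$ do. So the fibre over $\theta_0$ is locally
defined in $\overline\Gamma$ by $h-1$ equations, and it has a component of
dimension at least $\dim\overline\Gamma-h+1$. This is impossible. Thus
$Z_0k(Z_0)=0$, which proves (\ref{ker}). In particular $Z'x=0$.

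Next we claim that $Zx=0$ for all $Z$ in a neighbourhood of $Z_0$ in $K$. Let
$\mathcal O$ be the ring of polynomial functions on $K$, localized at $Z_0$,
and let $J\subset\mathcal O$ be the ideal generated by the coordinates of the
function $Z\mapsto Zx$. Suppose that $J\ne0$. By Nakayama's lemma there is a
nonzero linear functional $\lambda:J\to\FF$ with
$\lambda(ab)=a(Z_0)\lambda(b)$ for $a\in\mathcal O$ and $b\in J$. Applying it
to each coordinate, we obtain a nonzero vector $w=\lambda(Zx)\in\FF^h$.

Let $Z'$ be a partner and let $N$ be a complement of $\FF x$ in $\FF^n$. By
(\ref{ker}), after dividing $k$ by a unit of $\mathcal O$ we have
$k(Z)=x+d(Z)$, where $d$ takes values in $N$. Since $Z'x=0$,
$$
(Z'-Z)\,d(Z)=Zx .
$$
The restriction of $Z'-Z_0$ to $N$ is injective, so the restriction of $Z'-Z$
to $N$ has a left inverse over $\mathcal O$. Hence the coordinates of $d$ lie
in $J$, and applying $\lambda$ gives $w=(Z'-Z_0)\lambda(d)$. Thus $w$ lies in
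$\im(Z'-Z_0)$ for every partner $Z'$. The partner $0$ shows that
$\theta_0w=0$.

Choose an injective $Y$ with $Yx=w$ and $\theta_0Y=0$. By thickness there is a
partner $Z'=Z_0+YD$ for which $0$ is an algebraically simple eigenvalue of $D$.
Now $Dx=0$ by (\ref{ker}), while $Yx=w\in\im(YD)$ gives $x\in\im D$. This
contradiction proves the second claim.

Let $\Lambda$ be an irreducible component of $K$ containing the projection of
$\Gamma$. It contains $Z_0$, so $Zx=0$ on all of $\Lambda$. If $(x',y')$ is any
vector common to the graphs of $\Lambda$, then $\theta y'=\theta Zx'=0$ for all
$(\theta,Z)\in\Gamma$. By density $y'=0$, and so $x'\in\ker Z_0$. The graphs of
$\Lambda$ therefore intersect exactly in the span of $(x,0)$, and this span
lies in $G(0)$. \enp

One cannot yet say that a single star suffices. To get there, we first use the
lemma to find one block on which $\phi$ behaves as in the square case.

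\begin{lemma}\label{blo}
If $n<m\le 2n-2$, then there is a block all of whose regular lines are mapped
by $\phi$ into lines.
\end{lemma}

{\bf Proof.} Put $q=m-n$, and note that $n\ge3$ and $q<n$. Call a subspace of
$V$ free if it has a free basis. Linearly independent vectors in such a
subspace are free. For a triple $t=(Y_1,Y_2,Y_3)$ of matrices define
$$
T_t:(\FF^n)^3\to V,\qquad T_t(x_1,x_2,x_3)=\sum_{i=1}^3(x_i,Y_ix_i).
$$
For a free subspace $E$ of dimension $q$, let $\mathcal U_E$ be the set of
triples $t$ such that $\im T_t+E=V$ and $T_t(x_1,x_2,x_3)\in E$ for some
linearly independent $x_1,x_2,x_3$. This set is open. Indeed, where the induced
map into $V/E$ is onto, its kernel locally has a basis given by regular
functions of $t$.

Every $t$ with $\rank T_t>2n$ lies in some $\mathcal U_E$. To see this, take
any independent $x_1,x_2,x_3$. The vector $T_t(x_1,x_2,x_3)$ is free, and
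$\im T_t$ has codimension at most $q-1$. Adding $q-1$ vectors in general
position gives a suitable $E$. The Zariski topology is Noetherian, so there is
a \emph{finite} family $\cE$ of free $q$-dimensional subspaces such that the
sets $\mathcal U_E$, $E\in\cE$, cover all $t$ with $\rank T_t>2n$.

In each $E\in\cE$ fix a complete flag
$0=E_0\subset E_1\subset\cdots\subset E_q=E$. We construct sections $\cS_j$ of
height $m-j$, $0\le j\le q$, such that
\begin{equation}\label{mis}
G(\phi(A))\cap E_j=0\qquad\mbox{for all }A\in\cS_j\mbox{ and }E\in\cE .
\end{equation}
Let $\cS_0=M_{m,n}$. Suppose that $j<q$ and that $\cS_j=A_0+\Hom(\FF^n,W)$ has
been found. For $E\in\cE$ put
$$
K(E)=\{A\in\cS_j: G(\phi(A))\cap E_{j+1}\ne0\}.
$$
This is a union of sets $K_v\cap\cS_j$, so it is thick in $\cS_j$.

It is also a clique. Suppose that $A,A'\in K(E)$ are distant, and choose
nonzero $v,v'\in E_{j+1}$ in the graphs of $\phi(A)$ and $\phi(A')$,
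respectively. These graphs meet trivially, so $v,v'$ are independent and hence
free. Lemma \ref{eig} gives a matrix $X$ in the block through $A$ and $A'$ with
$v,v'\in G(\phi(X))$. But $X\in\cS_j$, and $\lin(v,v')$ meets $E_j$
nontrivially. This contradicts (\ref{mis}).

By Lemma \ref{cov}, the union of the sets $K(E)$, $E\in\cE$, is covered by
finitely many stars $\St(x_i,y_i)$, each of which we may assume to meet
$\cS_j$. Choose a nonzero functional $\theta$ on $W$, and then a functional
$\rho$ on $\FF^n$ with $\rho x_i\ne\theta(y_i-A_0x_i)$ for all $i$. The set
$\cS_{j+1}=\{A\in\cS_j:\theta(A-A_0)=\rho\}$ is a section of height $m-j-1$
that misses these stars. This completes the construction.

We claim that the block $\cS_q$ has the required property. Let $A_1,A_2,A_3$ be
distinct points on one of its regular lines, and let
$t=(\phi(A_1),\phi(A_2),\phi(A_3))$. If $\rank T_t>2n$, then there are free
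vectors $u_i\in G(\phi(A_i))$ whose sum lies in some $E\in\cE$. Since $n\ge3$,
Lemma \ref{eig} gives $X\in\cS_q$ such that $G(\phi(X))$ contains this nonzero
sum, contrary to (\ref{mis}). So $\rank T_t=2n$, which means that $\phi(A_3)$
lies in the block through $\phi(A_1)$ and $\phi(A_2)$. Now Lemma \ref{col}
applies. \enp

\begin{proposition}\label{star}
For every free vector $v$, the set $K_v$ is contained in a star.
\end{proposition}

{\bf Proof.} Suppose first that $m\ge2n-1$. Let $K$ be a translate of $K_v$
containing $0$. By thickness, $K$ contains a matrix $Z_1$ of rank $n-1$; let
$x$ span its kernel. Any $Z\in K$ has rank at most $n-1$. So there is an
$n$-dimensional subspace $U\subset\FF^m$ that meets both $\im Z$ and $\im Z_1$
trivially. By thickness again, there is $Z_2\in K$ of rank $n-1$ with
$\im Z_2\subset U$. The matrices $Z_1$ and $Z_2$ agree on some nonzero vector,
and by the choice of $U$ both vanish on it. Hence $\ker Z_2=\FF x$. The same
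argument for $Z$ and $Z_2$ gives $Zx=0$. So $K$, and with it $K_v$, lies in a
star.

Now let $m\le2n-2$. Take a block $\cC$ as in Lemma \ref{blo} and a regular line
$\ell\subset\cC$. We begin with a nonzero vector $u\in G(\phi(A))$, where
$A\in\ell$. By Lemma \ref{dim}, $K_u\cap\cC$ is an affine subspace of dimension
$n^2-n$. By Lemma \ref{cov} it is covered by finitely many stars, so it lies in
one of them. Comparing dimensions, we get
$$
K_u\cap\cC=\St(c(u))\cap\cC
$$
for some vector $c(u)$. Since $A\in K_u\cap\cC$, we have $c(u)\in G(A)$.

In fact $K_u\subset\St(c(u))$. Otherwise there is $X\in K_u\setminus\cC$ with
$c(u)\notin G(X)$. The graph $G(X)$ meets the $2n$-dimensional space belonging
to $\cC$ in dimension less than $n$. Within that space we can therefore extend
$c(u)$ to $n$ free vectors whose span meets $G(X)$ trivially. This gives a
member of $\St(c(u))\cap\cC\subset K_u$ that is distant from $X$, which is
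impossible.

If $u_1,\ldots,u_n$ is a basis of $G(\phi(A))$, then
$$
\cC\cap\bigcap_{i=1}^n\St(c(u_i))=\cC\cap\phi^{-1}(\phi(A)),
$$
and this is a single point by Lemma \ref{dim}. Hence $c(u_1),\ldots,c(u_n)$
span $G(A)$. Consequently, if a subspace $Q\subset V$ does not contain $G(A)$,
then the vectors $u\in G(\phi(A))$ with $c(u)\in Q$ lie in a proper subspace of
$G(\phi(A))$.

Finally, let $v$ be any free vector. By Lemma \ref{cov},
$K_v\subset\St(p_1)\cup\cdots\cup\St(p_s)$. Suppose that for each $i$ there is
$X_i\in K_v$ with $p_i\notin G(X_i)$. For $j=2,\ldots,n$ in turn, we choose
$A_j\in\ell$ and $u_j\in G(\phi(A_j))$ such that $v,u_2,\ldots,u_j$ are free
and
$$
c(u_j)\notin Q_{ij}=G(X_i)+\lin\bigl(p_i,c(u_2),\ldots,c(u_{j-1})\bigr),
\qquad 1\le i\le s .
$$
This can be done. As $\dim Q_{ij}<2n$, each $Q_{ij}$ contains the graph of at
most one point of $\ell$. Take $A_j$ different from these points. By the
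preceding paragraph, $u_j$ then only has to avoid finitely many proper
subspaces of $G(\phi(A_j))$.

Choose $X$ with $G(\phi(X))=\lin(v,u_2,\ldots,u_n)$. Then $G(X)$ contains
$c(u_2),\ldots,c(u_n)$ and some $p_i$. These $n$ vectors are independent modulo
$G(X_i)$, so $X$ is distant from $X_i$. Both belong to the clique $K_v$, a
contradiction. \enp

We now complete the proof of Theorem \ref{fin} for infinite fields. For each
free vector $v$ fix $c(v)$ with $K_v\subset\St(c(v))$. Thus
\begin{equation}\label{vec}
v\in G(\phi(A))\quad\Longrightarrow\quad c(v)\in G(A).
\end{equation}
We claim that $c(v_1),\ldots,c(v_r)$ are linearly independent whenever
$v_1,\ldots,v_r$ are free. Take a counterexample with $r$ minimal. Then
$r\ge2$, and any $r-1$ of the vectors $c(v_i)$ form a basis of one and the same
space $C$.

For $j=r,\ldots,n$ in turn, choose a matrix $A_j$ whose graph meets the space
$C+\lin(c(u_r),\ldots,c(u_{j-1}))$ trivially. Then choose
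$u_j\in G(\phi(A_j))$ such that both systems
$$
v_1,\ldots,v_{r-1},u_r,\ldots,u_j\qquad\mbox{and}\qquad
v_2,\ldots,v_r,u_r,\ldots,u_j
$$
are free and $u_j\notin\lin(v_1,\ldots,v_r,u_r,\ldots,u_{j-1})$. These
conditions exclude three proper subspaces of $G(\phi(A_j))$. Only the last
needs comment. That span has dimension at most $n$, so if it contained
$G(\phi(A_j))$ the two would be equal. Then (\ref{vec}) would give
$c(v_1)\in G(A_j)$, contrary to the choice of $A_j$.

For $j=n$ the two systems span the graphs of two different matrices, say
$\phi(X)$ and $\phi(X')$. By (\ref{vec}), both $G(X)$ and $G(X')$ contain the
space $C+\lin(c(u_r),\ldots,c(u_n))$. This space has dimension $n$, because
$c(u_j)\in G(A_j)$. So $X=X'$, and this contradiction proves the claim.

It follows that if $v_1,\ldots,v_n$ is a basis of $G(\phi(A))$, then
$c(v_1),\ldots,c(v_n)$ is a basis of $G(A)$. Hence $\phi$ is injective.
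Moreover, if $\phi(A)$ and $\phi(B)$ are adjacent, then their graphs share
$n-1$ free vectors. So $G(A)$ and $G(B)$ share $n-1$ independent vectors, and
$A$ and $B$ are adjacent. By (A), $\phi^{-1}$ is standard, and hence so is
$\phi$. \enp

\section{The finite field case}

Let $\FF$ be finite. Then $\phi$ is bijective, and it maps the finite set of
distant pairs injectively into itself. So it preserves distant pairs in both
directions. If $|\FF|\ge3$, we are done by \cite[Theorem 1.1]{HaS}. If $n=2$,
two different matrices are adjacent exactly when they are not distant, and (A)
applies.

There remains the case $|\FF|=2$, $n\ge3$. The map $\phi$ preserves the number
of matrices distant from both members of a pair. By (A), it is enough to show
that this number distinguishes adjacent pairs from all other pairs of different
matrices. We may take the pair to be $0,B$, with $\rank B=r\ge1$.

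Let $X$ be a uniformly random matrix of rank $n$, and let $\nu$ be the number
of nonzero vectors in $\ker(X-B)$. We have to compare the probabilities $\pi_r$
that $\nu>0$. Counting the vectors $x$ with $Bx\ne0$, and the ordered pairs
$x,x'$ with $Bx,Bx'$ independent, we find
$$
{\mathbb E}\,\nu=a_r=\frac{2^n-2^{n-r}}{2^m-1},\qquad
{\mathbb E}\,\nu(\nu-1)=a_rb_r,\qquad b_r=\frac{2^n-2^{n-r+1}}{2^m-2}.
$$
As $b_1=0$, we have $\pi_1=a_1$. In general $\nu\in\{0,1,3,7,\ldots\}$, so the
indicator of the event $\nu>0$ is at least $\nu-\nu(\nu-1)/3$. Therefore
$$
\pi_r/\pi_1\ge(2-2^{1-r})(1-b_r/3).
$$
For $r=2$ the right-hand side exceeds $1$, since $b_2<1$. For $r\ge3$ it is at
least $\frac74\cdot\frac23>1$, since $b_r\le1$. Thus $\pi_r>\pi_1$ for all
$r\ge2$, and the proof of Theorem \ref{fin} is complete. \enp

\section{The infinite-dimensional case}

The proofs above rest on the fact that no matrix fails to be distant from $n+1$
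points of a regular line. In $B(H)$, by contrast, a single operator can have a
non-invertible difference with every member of a given bounded set. We use this
to prove Theorem \ref{infin}.

Let $S$ be a unilateral shift on $H$, let $e$ be a unit vector with $S^*e=0$,
and let $P$ be the orthogonal projection onto $\Com e$. Put
$\mathcal K=\{Z\in B(H):Ze=0\}$. No two members of $\mathcal K$ have an
invertible difference. Choose a bijection
$h:\Com\to B(H)\setminus\mathcal K$ that, for each positive integer $k$, maps
$$
\{\lambda:k-1\le|\lambda|<k\}\quad\mbox{onto}\quad
\{X\notin\mathcal K:k-1\le\|X\|<k\}.
$$
This is possible because all these sets have the cardinality of the continuum.
Let $\mathcal N$ be the set of non-scalar operators. Say that $A\in\mathcal N$
and $Z\in\mathcal K$ are \emph{compatible} if $Z-h(\lambda)$ is non-invertible
for every $\lambda$ in the spectrum of $A$.

\begin{lemma}\label{mat}
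There is a bijection $b:\mathcal N\to\mathcal K$ such that $A$ and $b(A)$ are
compatible for every $A\in\mathcal N$.
\end{lemma}

{\bf Proof.} Define an injection $f:\mathcal N\to\mathcal K$ by mapping, for
each $k$, the operators $A\in\mathcal N$ with $k-1\le\|A\|<k$ injectively into
$\{tS^*:k\le t<k+1\}$. If $f(A)=tS^*$ and $\lambda$ is in the spectrum of $A$,
then $\|h(\lambda)\|<t$. So
$$
(tS^*-h(\lambda))S=tI-h(\lambda)S
$$
is invertible. Since $S$ is not invertible, neither is $tS^*-h(\lambda)$. Thus
$A$ and $f(A)$ are compatible.

Next fix a nonzero nilpotent operator $N$ and put $g(Z)=h^{-1}(Z+P)I+N$ for
$Z\in\mathcal K$. This is an injection of $\mathcal K$ into $\mathcal N$. The
spectrum of $g(Z)$ is the single point $\lambda=h^{-1}(Z+P)$, and
$Z-h(\lambda)=-P$. So $g(Z)$ and $Z$ are compatible.

The usual proof of the Cantor--Bernstein theorem yields a bijection $b$ that
agrees at each point with $f$ or with $g^{-1}$. It has the required property.
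\enp

Define a bijection $\psi$ of $B(H)$ by $\psi(\lambda I)=h(\lambda)$ for
$\lambda\in\Com$ and $\psi(A)=b(A)$ for $A\in\mathcal N$. Suppose that $A\ne B$
and that $A-B$ is not invertible. Then $A$ and $B$ are not both scalar. If
neither is scalar, both images lie in $\mathcal K$. If $B=\lambda I$, say, then
$\lambda$ is in the spectrum of $A$, and Lemma \ref{mat} applies. In both cases
$\psi(A)-\psi(B)$ is not invertible.

Hence $\phi=\psi^{-1}$ preserves invertibility of differences in one direction.
For $A\in\mathcal N$, however, the operators $b(A+I)$ and $b(A)$ have a
non-invertible difference, while their images under $\phi$ differ by $I$. This
proves Theorem \ref{infin}. \enp

\end{document}
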